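\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ind}{\operatorname{Ind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Monodromy without multinets, and Milnor fibers of monomial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32S55; Secondary 52C35, 20F55}
\keywords{Milnor fibers, monodromy, multinets, reflection arrangements}

\begin{abstract}
We construct line arrangements which support no multinet although their Milnor fibers have non-trivial monodromy in degree one. The smallest has fifteen lines, and no smaller example exists. The examples arise from a determination of the degree one monodromy for all subarrangements of the monomial reflection arrangements, in every rank. For the braid arrangement on $2d$ or $2d+1$ strands, with $d\ge 19$ an odd prime power, we compute the eigenspaces of order $d$ in all degrees. This gives every Betti number of the Milnor fiber when $d$ and $2d+1$ are prime.
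\end{abstract}
\maketitle

\section{Introduction}
Let $\A$ be an arrangement of $n$ linear hyperplanes in $\C^\ell$, with reduced defining polynomial $Q$. Multiplication by $e^{2\pi i/n}$ acts on the Milnor fiber $F=Q^{-1}(1)$, and splits $H^*(F,\C)$ into monodromy eigenspaces $H^*(F)_\zeta$. The eigenspace for $\zeta=1$ is determined by the intersection lattice. It is not known whether the same holds for the other eigenspaces in degree one. In higher degrees they are unknown even for the braid arrangement, in spite of the finite models of Brady, Falk and Watt \cite{BFW} and the chain complexes of \cite{LZ}.

In degree one the guiding notion has been that of a multinet \cite{FY}. A reduced multinet forces non-trivial monodromy \cite{DP}. Conversely, non-trivial monodromy forces a multinet for line arrangements with only double and triple points \cite{Lib,PS17}, and for at most fourteen lines with points of multiplicity at most five \cite{DIM}. Multinets also account for the monodromy of the reflection arrangements \cite{Dim,DS,MPP} and of the subarrangements of types $A$, $B$ and $D$ \cite{MP}. As recorded in \cite{Ve}, every known line arrangement with non-trivial monodromy supports one.

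In this paper we show that the converse is false (Theorem~\ref{example}). For $c\neq 0,1$ the fifteen lines
\[(x^3-z^3)(x^3-cz^3)(y^3-z^3)(y^3-cz^3)(x^3-y^3)=0\]
support no multinet, and the monodromy on $H^1(F)$ has eigenvalues of order three. Fifteen is the least possible number of lines (Theorem~\ref{minimal}). We also find all subarrangements of monomial reflection arrangements with non-trivial monodromy in degree one. They form six families, exactly one of which supports no multinet (Theorem~\ref{frame}). In particular $b_1(F)$ is combinatorial throughout this class.

The last section, which is independent of the others, concerns higher degrees. For the braid arrangement, earlier work includes computations in low rank \cite{Den02}, stability in low degrees \cite{Set,MT}, a non-resonant case \cite{Den00}, and the quotient by the alternating group \cite{DPS}. We compute the eigenspaces of order $d$ in all degrees on $2d$ and $2d+1$ strands, for odd prime powers $d\ge19$ (Theorem~\ref{braid}).

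We do not settle either general problem. The combinatorial invariance of $b_1(F)$ for arbitrary arrangements remains open, as does the braid arrangement on an arbitrary number of strands.

\section{Monodromy in degree one}
\subsection{Background}
Until Section~\ref{braidsec} all arrangements have rank at least three, and a \emph{flat} is an intersection of codimension two. Its \emph{multiplicity} is the number of hyperplanes containing it. Restriction to a generic three-dimensional subspace preserves the flats and, by the Lefschetz theorem, the monodromy on $H^1(F)$. So results on line arrangements in $\PP^2$ apply in every rank. The eigenspace $H^1(F)_1$ has dimension $n-1$.

\begin{definition}
Let $p$ be prime and $\tau\colon\A\to\F_p$. A flat is \emph{mixed} if $\tau$ is not constant on the hyperplanes containing it. We call $\tau$ a \emph{$p$-coloring} if, at every mixed flat, the multiplicity is divisible by $p$ and the colors sum to zero. The $p$-colorings form a vector space, whose dimension we write as $\beta_p+1$.
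\end{definition}

A flat of multiplicity two is never mixed. A mixed flat of multiplicity three has $p=3$ and three distinct colors. We will use the following two results.

\begin{theorem}\label{known}
Let $\zeta\ne1$ be a root of unity.
\begin{enumerate}
\item \textup{(\cite{XYZ})} If $\zeta$ has order at least $6$, then $H^1(F)_\zeta=0$.
\item \textup{(\cite{CO}, \cite[Theorem 11.3]{PS10}, \cite[Lemma 3.1]{PS17})} If the order of $\zeta$ is a power of $p$, then $\dim H^1(F)_\zeta\le\beta_p$.
\end{enumerate}
\end{theorem}

\subsection{Multinets and pencils}
A \emph{multinet} is a partition of $\A$ into at least three classes, with a positive integer weight on each hyperplane, such that
\begin{itemize}
\item all classes have the same total weight;
\item if a flat lies on hyperplanes from two classes, then the total weight of the hyperplanes through it is the same in every class.
\end{itemize}
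It is \emph{reduced} if all weights are $1$. These are the weak multinets of \cite{FY}. Every weak multinet refines to a multinet in the sense of that paper, so the distinction does not affect existence.

The next lemma is the easy direction of the relation between monodromy and quasi-toric relations; see \cite{CL}.

\begin{lemma}\label{cubic}
Suppose $Q=Q_1Q_2Q_3$, and suppose there are non-zero forms $R_1,R_2,R_3$ such that the forms $G_i=Q_iR_i^3$ have equal degree, are not all proportional, and sum to zero. Then the primitive cube roots of unity are eigenvalues of the monodromy on $H^1(F)$.
\end{lemma}
\begin{proof}
Put $R=R_1R_2R_3$. On $F$ we have $G_1G_2G_3=R^3$. Hence $(G_1:G_2:G_3:R)$ is a non-constant rational map from $F$ to the smooth plane cubic
\[C=\{u+v+w=0,\ uvw=s^3\}.\]
A rational map from a smooth variety to an elliptic curve is a morphism. Being dominant, this one is injective on $H^1$. Since $\deg G_i-\deg R=n/3$, the monodromy covers the automorphism $s\mapsto e^{-2\pi i/3}s$ of $C$. That automorphism has order three and has fixed points, so its eigenvalues on $H^1(C)$ are the primitive cube roots of unity.
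\end{proof}

\section{Arrangements with no multinet}
For $k\ge1$ and $c\in\C-\{0,1\}$ set
\[Q_1=(x^k-z^k)(y^k-cz^k),\quad Q_2=(x^k-cz^k)(y^k-z^k),\quad Q_3=x^k-y^k .\]
Let $\A(k,c)$ be the arrangement of $5k$ lines defined by $Q_{k,c}=Q_1Q_2Q_3$. Expanding gives
\begin{equation}\label{identity}
Q_1-Q_2=(1-c)\,z^kQ_3 .
\end{equation}

\begin{theorem}\label{example}
The arrangement $\A(k,c)$ supports no multinet. If $3$ divides $k$, then the monodromy on $H^1(F)$ is non-trivial.
\end{theorem}
\begin{proof}
When $3\mid k$ the factor $(1-c)z^k$ is a cube, so the second statement follows from \eqref{identity} and Lemma~\ref{cubic}.

Suppose $\A(k,c)$ supports a multinet. At each intersection point, the lines either lie in one class or represent every class. Work in the chart $z=1$. The lines of $Q_1$ are $x=a$ with $a^k=1$ and $y=b$ with $b^k=c$. Each such point $(a,b)$ is a double point, since $a^k\ne b^k$. Hence all lines of $Q_1$ lie in one class. The same argument applies to $Q_2$.

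Every line of $Q_3$ contains a point $(a,b)$ with $a^k=b^k=1$. This is a triple point, lying on one line from each $Q_i$. If the lines of $Q_1$ and $Q_2$ were in the same class, these points would put every line in that class. So the two classes are distinct, and the lines of $Q_3$ belong to neither. Now the point $(0:1:0)$ lies on lines of $Q_1$ and of $Q_2$ but on no line of $Q_3$. This is a contradiction.
\end{proof}

\begin{remark}
By \eqref{identity}, adding the line $z=0$ with weight $k$ produces a multinet. It is a plane section of the net on the reflection arrangement of $G(k,k,4)$, of the kind studied in \cite{BY}. Deleting a multiple line from a multinet is the device by which Suciu \cite{Su} and Cohen, Denham and Suciu \cite{CDS} obtained translated components of characteristic varieties. The new point is that, for $3\mid k$, the translated component contains a character which takes the same value on every line.
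\end{remark}

\section{Subarrangements of monomial arrangements}
\subsection{Frame arrangements}
A \emph{frame arrangement} consists of hyperplanes of the form $x_i=0$, called \emph{loops}, and $x_i=ax_j$ with $i\ne j$ and $a\in\C^*$, called \emph{$ij$-edges}. Every subarrangement of the reflection arrangement of a monomial group $G(m,p,\ell)$ is of this kind. We discard variables which do not occur, and write $\mu_k$ for the group of $k$th roots of unity.

\begin{theorem}\label{frame}
A frame arrangement of rank at least three has non-trivial monodromy on $H^1(F)$ if and only if, after permuting and rescaling the variables, $Q$ is one of the following.
\begin{enumerate}
\item[(a)] $(x^k-y^k)(y^k-z^k)(z^k-x^k)$, with $k\ge2$.
\item[(b)] $xyz(x^k-y^k)(y^k-z^k)(z^k-x^k)$, with $k\equiv1 \pmod 3$.
\item[(c)] $Q_{k,c}$, with $k\equiv0\pmod 3$.
\item[(d)] $zQ_{k,c}$, with $k\equiv1\pmod 3$.
\item[(e)] $\prod_{i=0}^2(x^k-t_iy^k)(y^k-t_iz^k)(z^k-t_ix^k)$, with $k\ge1$, the $t_i$ distinct and $t_0t_1t_2=1$.
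\item[(f)] $\prod_{1\le i<j\le4}(x_i^k-x_j^k)$, with $k\ge1$.
\end{enumerate}
The characteristic polynomial of the monodromy is $(t-1)^{n-1}(t^2+t+1)^{\beta_3}$. Here $\beta_3=2$ for the arrangements \textup{(a)} with $3\mid k$, and $\beta_3=1$ for the other arrangements listed. Only those in \textup{(c)} support no multinet.
\end{theorem}

Two hyperplanes with no variable in common form a flat of multiplicity two. The flat of an $ij$-edge and a $jl$-edge, with $i\ne l$, lies on at most one further hyperplane, which is an $il$-edge. The remaining flats have the form $x_i=x_j=0$. So every $p$-coloring obeys these rules.
\begin{itemize}
\item[(R1)] Hyperplanes with no variable in common have the same color.
\item[(R2)] If an $ij$-edge and a $jl$-edge, $i\ne l$, have different colors, then $p=3$, and the $il$-edge through their flat belongs to $\A$ and has the third color.
\end{itemize}
We call three edges as in (R2) a \emph{rainbow triangle}.

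\begin{lemma}\label{rainbow}
Every non-constant $p$-coloring of a frame arrangement has a rainbow triangle. In particular $\beta_p=0$ for $p\ne3$.
\end{lemma}
\begin{proof}
If there are no edges, then (R1) makes every coloring constant. Suppose next that all edges have the same color, which we may take to be $0$, and that the loop $x_i$ has non-zero color. By (R1) every edge involves $x_i$; choose an $ij$-edge. The colors at the flat $x_i=x_j=0$ sum to zero, so the loop $x_j$ is present and has non-zero color. Hence all edges are $ij$-edges. As the rank is at least three, there is a third loop. By (R1) it has both color $0$ and the color of $x_i$, which is impossible.

Thus two edges have different colors, and by (R1) they share a variable. If they share only one, apply (R2). If both are $ij$-edges, then by (R1) every hyperplane involves $x_i$ or $x_j$. By the rank assumption there is an $il$-edge or a $jl$-edge with $l\ne i,j$. Its color differs from that of one of the two given edges, and (R2) applies again.
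\end{proof}

\subsection{Classification of colorings}
\begin{proposition}\label{classify}
A frame arrangement with a non-constant $3$-coloring is one of those listed in Theorem~\ref{frame}. Moreover $\beta_3=1$, except possibly in case \textup{(a)} with $3\mid k$, where $\beta_3\le2$.
\end{proposition}
\begin{proof}
Choose a rainbow triangle, on the variables $x_1,x_2,x_3$. By (R1), every hyperplane involves a variable of every rainbow triangle.

\emph{Four or more variables.} In this case we may assume there is a $14$-edge. It has the color of the $23$-edge of the triangle, so (R2) supplies a $24$-edge and a $34$-edge. By (R1), for $i,j\le4$ the color of an $ij$-edge depends only on $\{i,j\}$, and complementary pairs have the same color. Hence any three of $x_1,\dots,x_4$ carry a rainbow triangle. This excludes loops and further variables.

Let $G_{ij}$ be the set of $a$ such that $x_i=ax_j$ belongs to $\A$. By (R2), $G_{ij}G_{jl}\subseteq G_{il}$ for distinct $i,j,l$. Rescale so that $1\in G_{1j}$ for all $j$. Then every $G_{ij}$ contains $1$, so all of them coincide, and their common value is closed under multiplication. It is therefore some $\mu_k$, and we are in case (f).

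\emph{Three variables.} Write the edges as $y=az$, $z=bx$ and $x=gy$, with $a\in A$, $b\in B$ and $g\in G$. Three such edges share a flat exactly when $abg=1$. Let $A_i,B_i,G_i$ be the subsets of color $i$.

Call an ordering $(i,j,l)$ of the colors \emph{active} if $A_i$, $B_j$ and $G_l$ are non-empty. By (R2) it is enough that two of them be non-empty. Since some ordering is active, it follows that every non-empty color set occurs in an active ordering.

For an active ordering, the product of any two of the three sets lies in the inverse of the third. Choose $a,b,g$ in the three sets with $abg=1$, and divide by them. The three resulting sets contain $1$, so they coincide and are closed under multiplication. Thus $A_i,B_j,G_l$ are cosets of a single group $\mu_k$, and their product is $\mu_k$.

Two orderings of opposite parity share exactly one set, and so have the same $k$. If two orderings of the same parity are active, then each ordering of the other parity shares one set with each of them. In that case all nine sets are non-empty and all six orderings are active. This leaves three types.

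\emph{Type 1: one ordering is active.} After rescaling, $A=B=G=\mu_k$. If there are no loops, we are in case (a). By (R1) a loop has the color of the edges not involving it. If the loop $y$ is present, then the flat $y=z=0$ is mixed. The conditions there force the loop $z$ to be present and $3\mid k+2$. By symmetry all three loops are present, and we are in case (b).

\emph{Type 2: two orderings are active.} We may assume that their common set is $G$. Then $A$ and $B$ each use the two colors not used by $G$. After rescaling we have $G=\mu_k$, $A=\{a: a^k\in\{1,c\}\}$ and $B=\{b: b^k\in\{1,c^{-1}\}\}$ with $c\ne0,1$. So the edges form $\A(k,c)$. By (R1) the only possible loop is $z$. The flat $y=z=0$ is mixed, with multiplicity $2k$ if $z$ is absent and $2k+1$ if it is present. This gives cases (c) and (d).

\emph{Type 3: all orderings are active.} By (R1) there are no loops. Let $a_i,b_i,g_i$ be the $k$th powers of the elements of $A_i,B_i,G_i$. From $a_ib_jg_l=1=a_ib_lg_j$ we see that $b_j/g_j$ is independent of $j$. Likewise $a_j/b_j$ is independent of $j$. After rescaling, $a_i=b_i=g_i=t_i$, and we are in case (e).

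\emph{The bound on $\beta_3$.} In cases (b), (c), (d) and (f), the numbers of loops and of edges of each kind determine the type of every non-constant coloring. Hence there are two edges which receive different colors under every non-constant coloring. So the colorings form a space of dimension two.

In cases (a) and (e), restrict colorings to $A$. The kernel of restriction has dimension at most one, and is non-zero only if there is a coloring of Type 1. A coloring of Type 3 is constant on the three cosets of $\mu_{|A|/3}$ which make up $A$, and its three values sum to zero. So the image has dimension at most two, with equality only if Type 3 occurs. Thus $\beta_3\le2$, and equality requires both types. This happens only in case (a) with $3\mid k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frame}]
By Theorem~\ref{known} and Lemma~\ref{rainbow}, every eigenvalue other than $1$ has order three, and has multiplicity at most $\beta_3$. By Proposition~\ref{classify}, the monodromy is trivial for arrangements not in the list.

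Each listed arrangement satisfies the hypothesis of Lemma~\ref{cubic}. For (c) and (d) use \eqref{identity}. For the other cases write $X,Y,Z,X_i$ for the $k$th powers of the variables. For (a), (b) and (f) use
\begin{gather*}
(X-Y)+(Y-Z)+(Z-X)=0,\\
Z(X-Y)+X(Y-Z)+Y(Z-X)=0,\\
(X_1-X_2)(X_3-X_4)-(X_1-X_3)(X_2-X_4)+(X_1-X_4)(X_2-X_3)=0.
\end{gather*}
For (e), note that
\[(X-tY)(Y-tZ)(Z-tX)=(1-t^3)XYZ-tS+t^2S',\]
where $S$ and $S'$ do not depend on $t$. Since $t_0t_1t_2=1$, the $t_i$ are the roots of a polynomial $1-t^3+\alpha t+\alpha't^2$. So the three corresponding forms are linearly dependent. They are pairwise coprime, so all coefficients in the relation are non-zero.

Hence the multiplicity is at least one, which equals $\beta_3$ except in case (a) with $3\mid k$. In that case the multiplicity is two by \cite{Dim}, and so $\beta_3=2$. Finally, outside case (c) the relations above give pencils with three fibers which are products of linear forms and have union $\A$. These are multinets \cite{FY}. Case (c) is Theorem~\ref{example}.
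\end{proof}

\begin{example}
The arrangement $\A(3,-1)$, defined by $(x^6-z^6)(y^6-z^6)(x^3-y^3)$, lies in the reflection arrangement of $G(6,6,3)$. Its monodromy has characteristic polynomial $(t-1)^{14}(t^2+t+1)$, so $b_1(F)=16$.
\end{example}

\section{Arrangements of at most fourteen lines}
\begin{theorem}\label{minimal}
An arrangement of at most fourteen lines with non-trivial monodromy on $H^1(F)$ supports a reduced multinet.
\end{theorem}
\begin{proof}
If all points have multiplicity at most five, this is \cite[Theorem 3.8]{DIM}. So we assume there is a point of multiplicity at least six. By Theorem~\ref{known} there is a non-constant $p$-coloring, for some $p\in\{2,3,5\}$ dividing $n$.

Given a point $P$ of multiplicity at least six, call a line \emph{free} if it misses $P$. Free lines exist because the rank is three. A free line $H$ meets the lines through $P$ of colors other than its own at distinct mixed points. Each of these points lies on exactly one line which is not free.

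Suppose $p=5$. Then $n=10$, so $P$ is not mixed and there are at most four free lines. One of them differs in color from the lines through $P$. It has at least six mixed points, each on further free lines, which is impossible.

Suppose $p=2$. There are at most eight free lines, and a mixed point lies on a positive even number of lines of each color. So at least four lines through $P$ have the same color, say $0$. A free line of color $1$ would have four mixed points, each on two further free lines, giving nine free lines. Hence all free lines have color $0$, and some line through $P$ has color $1$. It meets a free line at a mixed point with only one line of color $1$, which is impossible.

Thus $p=3$ and $n\le12$. At a mixed point, the numbers $n_0,n_1,n_2$ of lines of the three colors are congruent modulo $3$. We claim they are equal. If not, the point has multiplicity at least six, and we take it as $P$. Label the colors so that $n_0\ge n_1\ge n_2$. Then $n_0\ge3$, $n_1\ge1$, and there are at most six free lines.

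Let $H$ be a free line of color $1$ or $2$. It has at least three mixed points on lines through $P$. If one of them had multiplicity at least six, there would be at least $1+4+1+1=7$ free lines. So all of them are triple points with three distinct colors. Consequently a free line of color $1$ forces at least $n_0$ free lines of color $2$. A free line of color $2$ forces at least $n_0$ free lines of color $1$ and $n_1$ of color $0$. In either case there are at least $2n_0+n_1\ge7$ free lines, a contradiction.

So all free lines have color $0$. A free line then meets a line of color $1$ through $P$ at a point with one line of color $1$ and none of color $2$. This is impossible, and the claim follows.

Counting along a line of one color now shows that the other two colors are used equally often. Hence the color classes form a reduced multinet.
\end{proof}

\section{The braid arrangement in all degrees}\label{braidsec}
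\subsection{Background}
In this section $F_n$ is the Milnor fiber of $\prod_{i<j}(x_i-x_j)$ on $\C^n/\C(1,\dots,1)$. For a finite set $I$, let $M_I$ be the moduli space of $I$-labelled points on $\PP^1$. Let $\overline M_I$ be its stable compactification, with boundary divisors $D_S=D_{I-S}$. The projectivized braid complement is $M_I$ with $I=\{1,\dots,n,\infty\}$. For $\zeta^{\binom n2}=1$ we have $H^*(F_n)_\zeta\cong H^*(M_I,\LL)$, where $\LL$ has rank one and monodromy $\zeta^{\binom{|S|}2}$ around $D_S$ for $\infty\notin S$ \cite{CS}.

Call $D_S$ \emph{resonant} if this monodromy is trivial. Let $X\subseteq\overline M_I$ be the complement of the non-resonant divisors. Then $\LL$ extends over $X$, and its extension by zero to $\overline M_I$ equals its derived direct image. So $H^*(X,\LL)=H^*_c(X,\LL)$.

This space is an eigenspace in the cohomology of a branched cyclic cover of $\overline M_I$, which is projective with quotient singularities. It is therefore pure, and satisfies the Hodge--Riemann relations \cite{St}. If no divisor is resonant then $X=M_I$ is affine. In that case the cohomology is concentrated in degree $|I|-3$, where it has dimension $|\chi(M_I)|=(|I|-3)!$.

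Fix an odd prime power $d$ and a root of unity $\zeta$ of order $d$, and suppose $|I|\equiv1\pmod d$. Represent the marked points by vectors $p_i\in\C^2$, and consider the equation
\[y^d=\prod_{i\ne j}\det(p_i,p_j).\]
Give $y$ degree $2(|I|-1)/d$ in each $p_i$, and let $GL_2$ act on $y$ by $\det^{|I|(|I|-1)/d}$. This defines a $\mu_d$-cover of $M_I$ on which the symmetric group $S_I$ acts. One of its associated local systems is $\LL$. We write $\LL_I$ for this equivariant local system tensored with the sign representation $\bigwedge^{|I|}\C^I$. The divisor $D_S$ is resonant exactly when $|S|\equiv0$ or $1\pmod d$.

We write $S^\lambda$ for the irreducible representation indexed by a partition $\lambda$, and $\lambda'$ for the conjugate partition. The sum of all transpositions acts on $S^\lambda$ by the sum $c(\lambda)$ of the contents of the boxes of $\lambda$.

\subsection{The case of $d+1$ points}
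If $|I|=d+1$ there are no resonant divisors. Put $W_I=H^{d-2}(M_I,\LL_I)$, and write $W$ for this representation of $S_{d+1}$. Let $C_r\le S_{d+1}$ be generated by an $r$-cycle, and let $\theta$ be a faithful character of $C_d$. Formulas of the following kind go back to \cite{Den00}.

\begin{lemma}\label{character}
As characters, $W=\frac12\Ind_{C_{d+1}}1+\frac12\Ind_{C_{d-1}}1-\Ind_{C_d}\theta$.
\end{lemma}
\begin{proof}
Both sides have degree $(d-2)!$. We evaluate the other values with the Lefschetz fixed point formula. A permutation $g\ne1$ with a fixed point in $M_I$ is induced by a rotation $x\mapsto\xi x$ of order $r\ge 2$. So it has $k$ cycles of length $r$ and $f\le2$ fixed labels, with $rk+f=d+1$. Both sides vanish on all other non-trivial permutations.

For each $\xi$, the invariant configurations form a cover of degree $r^{k-1}$ of $M_{0,k+2}$, with Euler characteristic $(-r)^{k-1}(k-1)!$. If $f=1$ we place the fixed label at $0$, and if $f=2$ we place the two fixed labels at $0$ and $\infty$ in a prescribed order. If $f=0$ each fixed point is counted twice, once for each ordering of the poles.

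The rotation multiplies $y$ by $\xi^{d+1}$ if $f\le1$, and by $\xi^{d-1}$ if $f=2$. This factor is $1$ unless $f=1$, when it is $\xi$. The signs $(-1)^{d-2}$, $\operatorname{sgn}(g)$ and $(-1)^{k-1}$ have product $(-1)^f$. So the trace of $g$ on $W$ is $r^{k-1}(k-1)!$ times
\[\tfrac12\varphi(r),\qquad-\mu(r),\qquad\varphi(r)\]
for $f=0,1,2$ respectively, where $\varphi$ and $\mu$ are the Euler and M\"obius functions. These are the values of the right-hand side.
\end{proof}

Let $\epsilon\in\{-1,0,1\}$ be congruent to $d$ modulo $3$.

\begin{lemma}\label{shapes}
Suppose $d\ge19$.
\begin{enumerate}
\item The trivial representation occurs once in $W$, and every other constituent $S^\lambda$ has $\lambda_1\le d-3$.
\item Exactly one constituent $S^\rho$ has $\rho'_1\ge d-2$. It satisfies $\rho_1'=d-2$, and hence $\rho_1\le4$.
\item The constituents with $\lambda_1=d-3$ are $(d-3,4)$ and $(d-3,1^4)$, each with multiplicity $(d-3+2\epsilon)/6$, and $(d-3,2,2)$, with multiplicity $(d-3-\epsilon)/3$.
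\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{character}, the trivial representation occurs once and the sign representation does not occur. The subgroup $S_{d-2}$ fixing three labels acts freely on $M_I$, and the quotient has Euler characteristic $-1$. So its invariants in $W$ and in $W\otimes\operatorname{sgn}$ are one-dimensional. Now $S^\lambda$ has non-zero invariants exactly when $\lambda_1\ge d-2$, and they are three-dimensional when $\lambda_1$ is $d-1$ or $d$. This proves (1) and (2).

The $S_{d-3}$-invariants of $S^{(d-3,\nu)}$ form the representation $S^\nu$ of $S_4$. The trace of $g\in S_4$ on the invariants of $\Ind_C\psi$ is
\[\frac1{|C|}\sum_{h\in C}\psi(h)\cdot\#\{\text{injections }\iota\colon\{1,2,3,4\}\to I \text{ with } h\iota=\iota g\}.\]
By Lemma~\ref{character}, the traces on $W^{S_{d-3}}$ for the cycle types $1^4$, $2^2$, $21^2$, $4$ and $31$ are $d-2$, $d-2$, $1$, $1$ and $1+\epsilon$. Subtracting the trivial constituent and decomposing gives (3).
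\end{proof}

\subsection{The case of $2d+1$ points}
Now let $|I|=2d+1$, and put $m=2d-2=\dim M_I$. For each subset $A$ of size $d$, set
\[E_A=W_{A\cup\{*\}}\otimes W_{I-A},\qquad E=\bigoplus_AE_A.\]
If $I=A\sqcup B\sqcup\{i\}$ with $|A|=|B|=d$, let $T_{BA}\colon E_A\to E_B$ exchange the two factors and the labels $*$ and $i$. The operator $T=\sum T_{BA}$ commutes with $S_I$. It is self-adjoint for the inner product induced by an invariant one on $W$.

\begin{proposition}\label{reduce}
We have $H^j(M_I,\LL_I)=0$ for $j<m-2$, and
\begin{align*}
H^{m-2}(M_I,\LL_I)&\cong\{e\in E: e_B=T_{BA}e_A\text{ for all disjoint }A,B\},\\
H^{m-1}(M_I,\LL_I)&\cong\ker\,(T-(d-1)).
\end{align*}
\end{proposition}
\begin{proof}
We omit $\LL_I$ from the notation. The resonant divisors are the $D_A$ with $|A|=d$. From now on $D_A$ denotes the part lying in $X$, and $D=\bigcup D_A$. We have
\[D_A\cong M_{A\cup\{*\}}\times M_{I-A}\times\PP^1,\]
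where the last coordinate is the position of the node among the points of $I-A$. Two of these divisors meet exactly when $A$ and $B$ are disjoint. The intersection $D_{AB}$ is then the section of $D_A$ along which the node reaches the remaining label $i$. There are no triple intersections.

\emph{Cohomology of the strata.} Comparing boundary monodromies gives $\LL_I|_{D_A}\cong\LL_{A\cup\{*\}}\boxtimes\LL_{I-A}$. This isomorphism is equivariant for $S_A\times S_{I-A}$, since that group has no non-trivial homomorphism to $\mu_d$. Fix it for one $A$ and transport it by $S_I$. Then $H^*(D_A)=E_A\otimes H^*(\PP^1)$, with $E_A$ in degree $m-2$. Restriction to $D_{AB}$ is an isomorphism in degree $m-2$, and $D_{AB}$ has no other cohomology.

The two resulting identifications of $H^{m-2}(D_{AB})$, with $E_A$ and with $E_B$, differ by $T_{BA}$. To check the scalar, take an involution exchanging $A$ and $B$. It acts on $W\otimes W$ by the flip times three factors. The first lies in $\mu_d$ and has square $1$, so it equals $1$. The second is the sign $(-1)^d$ of the involution, and the third is the Koszul sign $(-1)^{d-2}$. Their product is $1$.

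\emph{Degrees below $m-1$.} Since $M_I$ is affine, $H^j_c(M_I)=0$ for $j<m$. So $H^j(X)\to H^j(D)$ is bijective for $j\le m-2$ and injective for $j=m-1$. By the Mayer--Vietoris sequence, $H^j(D)=0$ for $j<m-2$, and $H^{m-2}(D)$ is the first space in the statement. Also $H^{m-1}(D)$ is a quotient of $\bigoplus H^{m-2}(D_{AB})$, so it has weight $m-2$. Since $H^{m-1}(X)$ is pure of weight $m-1$, it vanishes.

The cohomology of $X$ with supports in $D$ vanishes below degree $m$, and equals $E$ in degree $m$. Hence $H^j(M_I)=H^j(X)$ for $j\le m-2$. Moreover $H^{m-1}(M_I)$ is the kernel of the Gysin map $G\colon E\to H^m(X)$.

\emph{The kernel of $G$.} Let $R\colon H^m(X)\to\bigoplus H^m(D_A)\cong E$ be restriction. The off-diagonal blocks of $RG$ are the $T_{BA}$, because $D_{AB}$ is a transverse intersection and a section of $D_B$. The diagonal block is the degree of the normal bundle of $D_A$ on the factor $\PP^1$, namely $2-(d+1)$. Thus $RG=T-(d-1)$.

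It remains to show that $RGe=0$ implies $Ge=0$. We may assume that $e$ has pure Hodge type. The class $\alpha=Ge$ restricts to zero on every resonant divisor. It also restricts to zero on the other boundary divisors, where the coefficient sheaf vanishes. An ample class on $\overline M_I$ is a rational combination of boundary divisors, so $\alpha$ is primitive. By the projection formula,
\[\int\alpha\wedge\bar\alpha=\sum_A\int_{D_A}\alpha|_{D_A}\wedge\bar e_A=0 .\]
The Hodge--Riemann relations now give $\alpha=0$.
\end{proof}

Decompose $W$ into irreducible summands. This splits $E$ into subspaces $E_{\lambda\mu}$, with $S^\lambda$ in the first factor and $S^\mu$ in the second. The operator $T$ exchanges $E_{\lambda\mu}$ and $E_{\mu\lambda}$, so $T^2$ has the same non-zero spectrum on both.

\begin{lemma}\label{spectrum}
Suppose $d\ge19$ and $S^\mu$ is non-trivial. Then $T^2\le(d-1)^2$ on $E_{\lambda\mu}$. The eigenvalue $(d-1)^2$ occurs only if $S^\lambda$ is trivial and $\mu_1=d-3$. In that case its eigenspace is $S^{(2d-3,\mu_2,\mu_3,\dots)}$.
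\end{lemma}
\begin{proof}
For $j\in A$ let $\tau_j$ be the transposition $(j\,*)$ acting on the first factor of $E_A$. Composing two of the maps $T_{BA}$ shows that, on $E_A$,
\begin{equation}\label{square}
T^2=(d+1)+\sum_{j\in A}\ \sum_{i\notin A}(ij)\,\tau_j .
\end{equation}

Suppose $S^\lambda$ is trivial, so that $\tau_j=1$. On a constituent $S^\kappa$ of $E_{\lambda\mu}$ the double sum acts by $c(\kappa)-c(\mu)-\binom d2$. By Pieri's rule each constituent occurs once, and $\kappa/\mu$ is a horizontal strip of $d$ boxes. So this scalar is at most $d\mu_1$, with equality only if the strip lies in the first row. Since $\mu_1\le d-3$ and $d+1+d(d-3)=(d-1)^2$, the lemma follows in this case.

Now suppose $S^\lambda$ is non-trivial. Group the terms of \eqref{square} according to the set $K=A-\{j\}$. The terms for a given $K$ act on
\[\bigoplus_{A\supset K}E_{\lambda\mu}\cap E_A\cong S^\lambda\otimes\Ind_{S_{d+1}}^{S_{d+2}}S^\mu\]
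as $\tau\otimes J$, where $\tau$ is a transposition. The eigenvalues of $J$ are the contents of the boxes which can be added to $\mu$, so they lie in $[-\mu'_1,\mu_1]$. Hence
\[\tau\otimes J\le\tfrac12\mu_1(1+\tau)+\tfrac12\mu_1'(1-\tau).\]
Summing over $K$ gives
\begin{equation}\label{bound}
T^2\le d+1+\tfrac12\mu_1(d+Y)+\tfrac12\mu'_1(d-Y),\qquad Y=\sum_{j\in A}\tau_j .
\end{equation}
The eigenvalues of $Y$ are the contents of the removable boxes of $\lambda$. By Lemma~\ref{shapes} they have absolute value at most $d-3$.

If $\mu\ne\rho$, then $\mu_1$ and $\mu_1'$ are at most $d-3$. They are not both equal to $d-3$, since $\mu_1+\mu_1'\le d+2$. So \eqref{bound} gives $T^2<(d-1)^2$. If $\mu=\rho\ne\lambda$, exchange $\lambda$ and $\mu$. If $\lambda=\mu=\rho$, then \eqref{bound} gives
\[T^2\le d+1+6+\tfrac12(d-2)(2d-3)=(d-1)^2-\tfrac12(d-18),\]
which is less than $(d-1)^2$.
\end{proof}

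\begin{theorem}\label{braid}
Let $d\ge19$ be an odd prime power and let $\zeta$ have order $d$. Put $N=2d+1$ and
\begin{multline*}
b=\frac{N(N-3)}2+\frac{d-3+2\epsilon}6\left[\binom N4-\binom N3+\binom{N-1}4\right]\\
+\frac{d-3-\epsilon}3\cdot\frac{N(N-1)(N-4)(N-5)}{12}.
\end{multline*}
Then the Poincar\'e polynomial of $H^*(F_{2d})_\zeta$ is
\[P_d(t)=t^{2d-4}+b\,t^{2d-3}+\bigl((2d-2)!+b-1\bigr)t^{2d-2},\]
and that of $H^*(F_{2d+1})_\zeta$ is $(1+2dt)P_d(t)$.
\end{theorem}
\begin{proof}
On the summand of $E$ where both factors are trivial, $T$ is the adjacency operator of the Kneser graph of $d$-subsets of $I$. It acts on $S^{(N-s,s)}$ by $(-1)^s(d+1-s)$, for $0\le s\le d$.

The space $H^{m-2}$ of Proposition~\ref{reduce} contains the constant vectors of this summand, and lies in the eigenspace of $T$ for $d+1$. By Lemma~\ref{spectrum} it is therefore one-dimensional.

By the same lemma, the eigenspace for $d-1$ consists of $S^{(N-2,2)}$, together with one copy of $S^{(N-4,\nu)}$ for each summand $S^{(d-3,\nu)}$ of $W$. Lemma~\ref{shapes} and the hook length formula show that it has dimension $b$. The coefficient of $t^{2d-2}$ is determined by the Euler characteristic $(2d-2)!$.

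For $2d+1$ strands, a comparison of monodromies shows that the local system is the pull-back of $\LL_I$ under the map forgetting $\infty$. The fiber of this map is $\PP^1$ minus $2d+1$ points, and its cohomology is spanned by restrictions of global classes. The Leray--Hirsch theorem gives the factor $1+2dt$.
\end{proof}

\begin{corollary}
If $d\ge19$ and $n=2d+1$ are both prime, then the Poincar\'e polynomial of $F_n$ is
\[\prod_{i=2}^{n-1}(1+it)+(d-1)(1+2dt)P_d(t)+d\,(n-1)!\,t^{n-2}.\]
\end{corollary}
\begin{proof}
The monodromy has order $\binom n2=nd$. The eigenvalue $1$ contributes the cohomology of the projectivized complement, and the $d-1$ eigenvalues of order $d$ are covered by Theorem~\ref{braid}. The remaining $d(n-1)$ eigenvalues have order divisible by $n$. They have no resonant divisors, so each contributes $(n-2)!\,t^{n-2}$.
\end{proof}

\begin{remark}
The class in degree $2d-4$ is the one already present in the Milnor fiber of the discriminant \cite{DPS}. Its products with $H^1(M_I,\C)$ span at most $N(N-3)/2$ dimensions, whereas $b$ grows like $\frac23d^5$. So most of the cohomology in degree $2d-3$ is not generated by the discriminant and the complement.
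\end{remark}

\end{document}
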